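\documentclass{article}
\title{A short proof of the classification of semicoverings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{amssymb,mathrsfs,amsmath,amsthm,fullpage}

\newcommand{\set}{\mathbf{Set}}
\newcommand{\spaces}{\mathbf{Top}}
\newcommand{\scovx}{\mathbf{SCov}(X)}
\newcommand{\tfunc}{\mathbf{TopFunc}(\pi^{\tau}X,\set)}
\newcommand{\px}{\mathcal{P}X}
\newcommand{\txf}{\tilde{X}_{F}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sU}{\mathcal{U}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sD}{\mathcal{D}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\maketitle

\begin{abstract}
Brazas proved that the semicoverings of a locally wep-connected space are classified by the continuous actions of its topologized fundamental groupoid on discrete sets. We derive this theorem, in its full generality, from three short lemmas, using neither transfinite induction nor explicit neighborhoods in path spaces.
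\end{abstract}

\section{Introduction}

Semicoverings were introduced by Brazas \cite{Br12} to extend covering space theory to spaces that are not semilocally simply connected. They are the local homeomorphisms along which paths and homotopies lift uniquely and continuously. The main theorem of \cite{Br12} classifies them, over a locally wep-connected space $X$, in terms of a topologized fundamental groupoid $\pi^{\tau}X$. Such a space need not be locally path connected, and this generality is used in the application to open subgroups of free topological groups \cite{BrOpen}. The purpose of this paper is to give a short, self-contained proof of that theorem.

The locally path connected case has been revisited several times. Fischer and Zastrow \cite{FZ13} approach it through the classical construction of covering spaces, and Klevdal \cite{Kl15} through infinite Galois theory. Criteria for a local homeomorphism to be a semicovering appear in \cite{KMT}, and Brazas and Mitra \cite{BM} show that continuous lifting of paths implies continuous lifting of homotopies. When $X$ is locally path connected and semilocally simply connected, Holkar, Hossain, and Kulkarni \cite[Theorem 2.9]{HHK} identify coverings with local homeomorphisms that carry a continuous action of the fundamental groupoid. Our Lemma \ref{lifting} is a statement of this kind for an arbitrary base. For locally wep-connected spaces, we know of no proof of the classification other than the original one.

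The hom-sets of $\pi^{\tau}X$ are topological spaces, and so are those of $\set$ if functions between discrete sets are given the topology of pointwise convergence. A functor $\pi^{\tau}X\to\set$ is a \textit{$\spaces$-functor} if it is continuous on every hom-set. These functors and all natural transformations between them form a category $\tfunc$. The result to be proved (Theorem \ref{main}, which is \cite[Theorem 7.1]{Br12}) is that monodromy is an isomorphism from the category $\scovx$ of semicoverings onto this category.

We keep three things from \cite{Br12}: the quotient topology on the total space, the formulas for canonical lifts, and the open sets on which the projection is injective. In particular, Lemma \ref{sheets} is a condensed form of \cite[Lemma 7.10]{Br12}. The rest of the argument is replaced as follows.
\begin{enumerate}
\item In \cite[Theorem 7.13]{Br12}, uniqueness of lifts is proved by comparing neighborhoods of two families of paths at an infimum. Here we compare a lift with the canonical lifts from \textit{all} points of a fiber at once. The sets of agreement are open and partition the domain, so connectedness finishes the proof, for paths and homotopies alike (Lemma \ref{lifting}).
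\item In \cite{Br12}, continuity of monodromy is deduced from an open embedding theorem, which is proved by transfinite induction \cite[Theorem 5.2]{Br12}. Here it follows from the fact that the permutations of a fiber form a topological group (Lemma \ref{continuity}). The embedding theorem is not needed.
\item Section 6 of \cite{Br12} shows that each homotopy class contains a locally well-targeted path and that such paths lift to locally well-targeted paths. We avoid the first fact by fixing one such path and varying its starting point in the fiber. We avoid the second because a continuous bijection between local homeomorphisms over $X$ is automatically a homeomorphism.
\end{enumerate}
Numbered references to \cite{Br12} and \cite{Br13} follow the arXiv versions. Only definitions are taken from these papers.

\section{Semicoverings and groupoid actions}

No separation axioms are assumed, and spaces of maps have the compact-open topology. Let $I=[0,1]$ and let $\px$ be the space of paths $I\to X$. We write $(\px)_x$ for the subspace of paths starting at $x$, $\px(x,x')$ for that of paths from $x$ to $x'$, and $\Omega(X,x)=\px(x,x)$. Concatenation $\alpha\ast\beta$ and reversal $\alpha^{-1}$ are continuous operations. We also use two standard facts about a compact Hausdorff space $K$: evaluation $\spaces(K,X)\times K\to X$ is continuous, and every map $Z\times K\to X$ has a continuous adjoint $Z\to\spaces(K,X)$. Products in the fundamental groupoid $\pi X$ are written from left to right.

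Let $\Delta_2=\{(s,t)\in I^2\mid s+t\leq 1\}$, and let $(K,A)$ stand for either of the pairs
\[(I,\{0\})\qquad\text{and}\qquad(\Delta_2,\{0\}\times I).\]
Write $M_K(X,x)$ for the space of maps $(K,A)\to(X,\{x\})$. For the first pair this is $(\px)_x$. For the second it is the space of homotopies of paths, denoted $(\Phi X)_x$ in \cite{Br12}.

\begin{definition}
A \textit{semicovering} of $X$ is a local homeomorphism $p\colon Y\to X$ such that, for both pairs $(K,A)$ and all $y\in Y$, the map
\[p_{\#}\colon M_K(Y,y)\to M_K(X,p(y)),\qquad f\mapsto p\circ f\]
is a homeomorphism. The morphisms of $\scovx$ are the continuous maps over $X$.
\end{definition}

The \textit{monodromy} of $p$ is the functor $\mathscr{M}p\colon\pi X\to\set$ with $\mathscr{M}p(x)=p^{-1}(x)$, for which $[\alpha]$ sends $y$ to the terminal point of the lift of $\alpha$ starting at $y$. It is well defined because homotopies lift, and is a functor because lifts of paths are unique. A morphism $f$ of semicoverings carries lifts to lifts, so its restrictions to the fibers form a natural transformation $\mathscr{M}f$.

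\begin{remark}\label{convention}
The fibers of a map are pairwise disjoint. To speak of an \textit{isomorphism} of categories, one must therefore take the values $F(x)$ of a functor $F\colon\pi X\to\set$ to be pairwise disjoint. This convention is implicit in \cite{Br12}, and we adopt it throughout. Every functor is naturally isomorphic to one of this kind, namely $x\mapsto\{x\}\times F(x)$, so without the convention Theorem \ref{main} holds with ``equivalence'' in place of ``isomorphism.''
\end{remark}

Given a functor $F\colon\pi X\to\set$, let $\txf$ be the set $\bigcup_{x\in X}F(x)$ and let $p_F\colon\txf\to X$ send $F(x)$ to $x$. We write $y\cdot g$ for $F(g)(y)$. Each $y\in\txf$ has an \textit{orbit map}
\[\theta_y\colon(\px)_{p_F(y)}\to\txf,\qquad\theta_y(\alpha)=y\cdot[\alpha],\]
which satisfies $p_F(\theta_y(\alpha))=\alpha(1)$.

\begin{lemma}\label{lifting}
Let $X$ be any space and $F\colon\pi X\to\set$ any functor. Suppose $\txf$ is given a topology for which $p_F$ is a local homeomorphism. Then $p_F$ is a semicovering with monodromy $F$ if and only if all the orbit maps are continuous.
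\end{lemma}

\begin{proof}
Write $p=p_F$. If $p$ is a semicovering with monodromy $F$, then $\theta_y$ is $p_{\#}^{-1}$ followed by evaluation at $1$, so it is continuous.

Conversely, suppose the orbit maps are continuous, and fix $x\in X$. For $t\in I$, let $r_t\colon K\to K$ multiply the first coordinate by $t$. For $\phi\in M_K(X,x)$ and $k\in K$, the path $\phi_k(t)=\phi(r_t(k))$ runs from $x$ to $\phi(k)$, depends continuously on $(\phi,k)$, and is constant when $k\in A$. Hence, for each $z\in F(x)$, the formula
\[\tilde{\phi}_z(k)=\theta_z(\phi_k)=z\cdot[\phi_k]\]
defines a continuous section $\phi\mapsto\tilde{\phi}_z$ of $p_{\#}\colon M_K(\txf,z)\to M_K(X,x)$.

Now let $y\in F(x)$ and $f\in M_K(\txf,y)$, and put $\phi=p\circ f$. Consider the sets
\[E_z=\{k\in K\mid f(k)=\tilde{\phi}_z(k)\},\qquad z\in F(x).\]
Each $E_z$ is open: if $k\in E_z$ and $B$ is an open neighborhood of $f(k)$ on which $p$ is injective, then $f^{-1}(B)\cap\tilde{\phi}_z^{-1}(B)\subseteq E_z$. Each $k\in K$ lies in exactly one $E_z$, since $z\mapsto z\cdot[\phi_k]$ is a bijection $F(x)\to F(\phi(k))$. As $K$ is connected and $A\subseteq E_y$, we get $E_y=K$, that is, $f=\tilde{\phi}_y$.

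Thus the section $\phi\mapsto\tilde{\phi}_y$ is a continuous inverse of $p_{\#}$, and $p$ is a semicovering. When $K=I$ we have $\phi_1=\phi$, so $\tilde{\phi}_y(1)=y\cdot[\phi]$ and the monodromy is $F$.
\end{proof}

\section{$\pi^{\tau}X$ and continuous actions}

Let $h\colon\px(x,x')\to\pi X(x,x')$ send a path to its homotopy class. We recall the topologies of \cite{Br13} and \cite[Section 4]{Br12}.

\begin{definition}\label{tau}
The topological group $\pi_1^{\tau}(X,x)$ is $\pi_1(X,x)$ with the finest group topology for which $h\colon\Omega(X,x)\to\pi_1(X,x)$ is continuous. The groupoid $\pi^{\tau}X$ is $\pi X$, with each non-empty hom-set topologized so that the translation
\[\pi_1^{\tau}(X,x)\to\pi^{\tau}X(x,x'),\qquad a\mapsto ag\]
is a homeomorphism for one, and hence every, $g\in\pi X(x,x')$.
\end{definition}

The finest such group topology exists because a supremum of group topologies is a group topology. Every map $h\colon\px(x,x')\to\pi^{\tau}X(x,x')$ is continuous, since $[\alpha]=[\alpha\ast\gamma^{-1}][\gamma]$ for any fixed $\gamma\in\px(x,x')$.

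For a functor $F\colon\pi X\to\set$ and points $y\in F(x)$, $z\in F(x')$, let
\[\sH(y,z)=\{g\in\pi X(x,x')\mid y\cdot g=z\}.\]
The sets $\{\sigma\mid\sigma(y)=z\}$ form a subbasis for $\set(F(x),F(x'))$. Thus $F$ is a $\spaces$-functor exactly when every $\sH(y,z)$ is open in $\pi^{\tau}X(x,x')$.

The next lemma shows that this can be tested on path spaces. It is close to \cite[Corollary 3.9]{Br13}, which is proved there by transfinite induction. We use instead the topologized permutation group of a fiber, a standard device in infinite Galois theory \cite[Section 7]{BS15}.

\begin{lemma}\label{continuity}
A functor $F$ is a $\spaces$-functor if and only if $h^{-1}(\sH(y,z))$ is open in $\px(x,x')$ for all $x,x'\in X$, $y\in F(x)$, and $z\in F(x')$.
\end{lemma}

\begin{proof}
The condition is necessary because $h$ is continuous. Suppose it holds, and fix $x\in X$. The permutations of $F(x)$, composed from left to right, form a topological group $S$ under pointwise convergence, and $F$ gives a homomorphism $\rho\colon\pi_1(X,x)\to S$. The condition for $x'=x$ says that $\rho\circ h$ is continuous. So the preimages under $\rho$ of the open subsets of $S$ form a group topology on $\pi_1(X,x)$ for which $h$ is continuous. By Definition \ref{tau}, these preimages are open in $\pi_1^{\tau}(X,x)$. In particular, $\sH(y,y)$ is open for each $y\in F(x)$. Finally, $\sH(y,z)$ is either empty or a translate $\sH(y,y)g$, so it is open as well.
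\end{proof}

\begin{corollary}\label{monodromy}
The monodromy of a semicovering $p\colon Y\to X$ is a $\spaces$-functor.
\end{corollary}

\begin{proof}
For $y\in p^{-1}(x)$, the orbit map $\theta_y$ is continuous by Lemma \ref{lifting} and takes $\px(x,x')$ into the discrete subspace $p^{-1}(x')$. The set $h^{-1}(\sH(y,z))$ is the preimage of the point $z$ under this restriction, so it is open.
\end{proof}

\begin{corollary}\label{agreement}
Let $F$ be a $\spaces$-functor and suppose $\theta_y(\delta)=\theta_z(\gamma)$. Then there are open neighborhoods $\sD$ of $\delta$ in $(\px)_{\delta(0)}$ and $\sC$ of $\gamma$ in $(\px)_{\gamma(0)}$ such that $\theta_y(\delta')=\theta_z(\gamma')$ whenever $\delta'\in\sD$ and $\gamma'\in\sC$ have the same terminal point.
\end{corollary}

\begin{proof}
Consider the subspace of $(\px)_{\delta(0)}\times(\px)_{\gamma(0)}$ consisting of the pairs with $\delta'(1)=\gamma'(1)$. On it, the equation $\theta_y(\delta')=\theta_z(\gamma')$ says that $\delta'\ast(\gamma')^{-1}$ lies in the open set $h^{-1}(\sH(y,z))$. This is an open condition, and $(\delta,\gamma)$ satisfies it.
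\end{proof}

\section{Endpoints of paths}

The hypothesis on the base space is the following \cite[Definitions 6.1 and 6.4]{Br12}.

\begin{definition}
Let $\alpha$ be a path in $X$.
\begin{enumerate}
\item $\alpha$ is \textit{well-ended} if each open neighborhood $\sU$ of $\alpha$ in $\px$ admits open sets $V_0\ni\alpha(0)$ and $V_1\ni\alpha(1)$ such that every point of $V_0$ is joined to every point of $V_1$ by a path in $\sU$. It is \textit{locally well-ended} if, in addition, these paths can be chosen well-ended.
\item $\alpha$ is \textit{well-targeted} if each open neighborhood $\sU$ of $\alpha$ in $(\px)_{\alpha(0)}$ admits an open set $V\ni\alpha(1)$ such that every point of $V$ is the terminal point of a path in $\sU$. It is \textit{locally well-targeted} if, in addition, these paths can be chosen well-targeted.
\end{enumerate}
The space $X$ is \textit{locally wep-connected} if any two of its points are joined by a locally well-ended path.
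\end{definition}

\begin{remark}\label{targets}
Open sets of $(\px)_{\alpha(0)}$ are traces of open sets of $\px$. Choosing the point of $V_0$ to be $\alpha(0)$ therefore shows that well-ended paths are well-targeted, and then that locally well-ended paths are locally well-targeted. Hence \textit{every point of a locally wep-connected space is the terminal point of a locally well-targeted path.} The proof of Theorem \ref{main} uses no other property of $X$.
\end{remark}

\section{The classification}

\begin{theorem}[Brazas]\label{main}
If $X$ is locally wep-connected, then monodromy
\[\mathscr{M}\colon\scovx\to\tfunc\]
is an isomorphism of categories.
\end{theorem}

\subsection{The total space of an action}

From now on $\txf$ carries the finest topology for which all orbit maps are continuous. Thus $B\subseteq\txf$ is open if and only if $\theta_z^{-1}(B)$ is open for every $z\in\txf$.

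\begin{lemma}\label{sheets}
If $X$ is locally wep-connected and $F$ is a $\spaces$-functor, then $p_F\colon\txf\to X$ is a local homeomorphism.
\end{lemma}

\begin{proof}
The function $p=p_F$ is continuous, since each $p\circ\theta_z$ is evaluation at $1$. Given an open set $O\subseteq\txf$ and a point $b\in O$, we find an open set $B$ with $b\in B\subseteq O$ which $p$ maps bijectively onto an open subset of $X$. This shows that $p$ is open and locally injective, as required.

By Remark \ref{targets} there is a locally well-targeted path $\alpha$ ending at $p(b)$. Put $y=b\cdot[\alpha^{-1}]$, so that $\theta_y(\alpha)=b$. Apply Corollary \ref{agreement} to the equation $\theta_y(\alpha)=\theta_y(\alpha)$, and intersect the two resulting neighborhoods with $\theta_y^{-1}(O)$. This gives an open neighborhood $\sU$ of $\alpha$ such that $\theta_y(\sU)\subseteq O$ and $p$ is injective on $\theta_y(\sU)$. Choose an open set $V\ni p(b)$ each of whose points is the terminal point of a well-targeted path in $\sU$, and let
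\[B=\theta_y(\sU)\cap p^{-1}(V).\]
Then $b\in B\subseteq O$, and $p$ maps $B$ bijectively onto $V$.

To see that $B$ is open, suppose $\theta_z(\gamma)\in B$. Choose a well-targeted $\delta\in\sU$ with $\delta(1)=\gamma(1)$. The points $\theta_y(\delta)$ and $\theta_z(\gamma)$ both lie in $B$ over $\gamma(1)$, so they are equal. Take $\sD$ and $\sC$ as in Corollary \ref{agreement}, shrinking $\sD$ so that $\sD\subseteq\sU$. Since $\delta$ is well-targeted, $\gamma(1)$ has an open neighborhood $W\subseteq V$ consisting of terminal points of paths in $\sD$. If $\gamma'\in\sC$ ends in $W$, then some $\delta'\in\sD$ ends at the same point, and $\theta_z(\gamma')=\theta_y(\delta')\in B$. So $\theta_z^{-1}(B)$ contains the open neighborhood $\{\gamma'\in\sC\mid\gamma'(1)\in W\}$ of $\gamma$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

By Corollary \ref{monodromy}, $\mathscr{M}$ takes values in $\tfunc$. We construct its inverse $\mathscr{S}$.

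If $F$ is a $\spaces$-functor, then $\mathscr{S}F=p_F$ is a semicovering with monodromy $F$ by Lemmas \ref{sheets} and \ref{lifting}. If $\eta\colon F\to G$ is a natural transformation, let $\mathscr{S}\eta\colon\txf\to\tilde{X}_G$ be the union of its components. This function lies over $X$. It is continuous because naturality gives $\mathscr{S}\eta\circ\theta_y=\theta_{\mathscr{S}\eta(y)}$ for all $y$. Thus $\mathscr{S}$ is a functor and $\mathscr{M}\mathscr{S}$ is the identity.

Now let $p\colon Y\to X$ be a semicovering and $F=\mathscr{M}p$. Then $\txf=Y$ as sets and $p_F=p$ as functions. The orbit maps are continuous as maps into $Y$ by Lemma \ref{lifting}, so every open set of $Y$ is open in $\txf$. Conversely, let $O$ be open in $\txf$, and let $B$ be an open set of $Y$ on which $p$ is injective. Then $O\cap B$ is open in $\txf$, so $p_F(O\cap B)$ is open in $X$ by Lemma \ref{sheets}. Hence
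\[O\cap B=B\cap p^{-1}\bigl(p_F(O\cap B)\bigr)\]
is open in $Y$. Such sets $B$ cover $Y$, so $O$ is open in $Y$. The two topologies agree, and $\mathscr{S}\mathscr{M}p=p$. Finally, $\mathscr{S}\mathscr{M}f=f$ for every morphism $f$, since $f$ is the union of its restrictions to the fibers. \qed

\subsection{Semicoverings and open subgroups}

The group-theoretic form of the classification, also due to Brazas \cite[Section 7.4]{Br12}, follows directly.

\begin{corollary}
Let $X$ be locally wep-connected, $x_0\in X$, and $G=\pi_1^{\tau}(X,x_0)$. Taking the fiber over $x_0$ is an equivalence from $\scovx$ to the category of right $G$-sets with open stabilizers. Under it, isomorphism classes of semicoverings with non-empty, path connected total space correspond to conjugacy classes of open subgroups of $G$.
\end{corollary}

\begin{proof}
As $X$ is path connected, $F\mapsto F(x_0)$ is an equivalence from functors $\pi X\to\set$ to right $\pi_1(X,x_0)$-sets. If $F$ is a $\spaces$-functor, the stabilizers $\sH(y_0,y_0)$, $y_0\in F(x_0)$, are open. Conversely, suppose they are open and $\sH(y,z)\neq\emptyset$. Write $y=y_0\cdot[\gamma]$ and $z=y_0\cdot[\delta]$ with $y_0\in F(x_0)$. Then $h^{-1}(\sH(y,z))$ is the preimage of $\sH(y_0,y_0)$ under the continuous map $\alpha\mapsto[\gamma\ast\alpha\ast\delta^{-1}]$, so $F$ is a $\spaces$-functor by Lemma \ref{continuity}. Theorem \ref{main} now gives the equivalence. The path components of a total space are the orbits of its monodromy, so the non-empty, path connected ones correspond to transitive $G$-sets. These are classified by the conjugacy class of a stabilizer.
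\end{proof}

\end{document}
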